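\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\Cs}{\mathbb{C}^{*}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\title{\Large Vector fields on horospherical varieties with nef tangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By comparing the weights of a $\Cs$-action at its fixed points, we give a short proof of Q.~Li's theorem that a smooth projective horospherical variety is rational homogeneous as soon as its tangent bundle is nef.
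\end{abstract}

\section{\normalsize Introduction}

All varieties in this paper are complex and irreducible. By Mori's theorem \cite{Mori79}, a projective manifold whose tangent bundle is ample is a projective space. When ampleness is weakened to nefness, the structure theorem of Demailly, Peternell and Schneider \cite{DPS94} leaves the Fano manifolds to be understood, and for these Campana and Peternell \cite{CP91} made the following prediction.

\begin{conj}[Campana--Peternell Conjecture] \label{conj}
If $X$ is a Fano manifold and its tangent bundle is nef, then $X$ is a rational homogeneous space.
\end{conj}

Earlier work on this problem is surveyed in \cite{MOSWW14}. More recently, Occhetta and Sol\'a Conde \cite{OS24} settled it for manifolds of Picard number one carrying an equalized $\Cs$-action with an isolated extremal fixed point. A preprint of T.~Jiang and J.~Li \cite{JL26} presents a proof of the whole conjecture, which takes more than 130 pages and includes computer calculations. None of these results is used below. Our subject is the following case of Conjecture \ref{conj}.

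\begin{thm}[Q.~Li \cite{Li15}] \label{thm. main}
Let $X$ be a smooth projective horospherical variety. If the tangent bundle of $X$ is nef, then $X$ is a rational homogeneous space.
\end{thm}

The proof in \cite{Li15} reduces to Picard number one by means of colored fans and the smoothness of Mori contractions. It then goes through Pasquier's classification \cite{Pas09}, excluding three cases by their Fano indices and two by the singularities of their varieties of minimal rational tangents. The proof given here needs none of these tools and has no case distinction. Apart from basic facts on algebraic groups, it rests only on the Bia{\l}ynicki-Birula decomposition.

The argument has three steps. In Section \ref{section actions}, we show that a nonhomogeneous $X$ carries a $\Cs$-action with an attractive fixed point $o$, such that some tangent vector of the largest weight $w$ at $o$ is not the value of any global vector field. In Section \ref{section weights}, we observe that if the tangent bundle is nef, then no tangent weight at any fixed point exceeds $w$. In Section \ref{section vector fields}, we deduce that a constant vector field of weight $w$ on the open cell around $o$ cannot have a pole, and this gives a contradiction.

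Several of the ideas have precedents. Extending eigenvector fields from an open subset is the method of Demazure roots \cite{Dem70}; see \cite{BHK26} for toroidal horospherical varieties. Pasquier \cite{Pas09} detects nonhomogeneity through the normal bundles of closed orbits. Our Proposition \ref{prop. extension} is an analogue for $\Cs$-actions of the nonvanishing theorem of Hering, Musta\c{t}\u{a} and Payne \cite[Theorem 6.1]{HMP10}, who extend a suitable eigensection of a nef toric vector bundle from the affine chart of a fixed point. The principle that weight bounds at fixed points allow sections to extend across strata is familiar from Teleman's quantization theorem \cite{Tel00}; we prove directly the elementary case that we need.

\medskip

\textbf{\normalsize Notations and Conventions.} The letter $G$ stands for a connected reductive group, with a Borel subgroup $B=TR_{u}(B)$, where $T$ is a maximal torus and $R_{u}(B)$ is the unipotent radical. We write $\TT_{X}$ for the tangent bundle of $X$, $\TT_{x}X$ for its fiber at $x$, and $\PP(V)$ for the space of lines in $V$. A smooth projective variety with an action of a connected linear algebraic group embeds equivariantly in $\PP(V)$ for some finite-dimensional module $V$ (see \cite[Theorem 1]{Sum74}).

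A vector $v$ in a $\Cs$-module has weight $b$ if $t\cdot v=t^{b}v$ for all $t\in\Cs$. Accordingly, a section $s$ of a $\Cs$-equivariant vector bundle has weight $b$ if
\[
t\cdot s(p)=t^{b}\,s(t\cdot p)\quad\text{for all $t$ and $p$.}
\]
If $\Cs$ acts on a projective variety $X$ and $p\in X$, then $f_{p}:\PP^{1}\rightarrow X$ denotes the extension of the orbit map $z\mapsto z\cdot p$. It is equivariant for the action $t\cdot z=tz$ on $\PP^{1}$, also when $p$ is a fixed point.

\section{\normalsize $\Cs$-actions on horospherical manifolds} \label{section actions}

\subsection{\normalsize Horospherical varieties}

We begin with the theorem of Bia{\l}ynicki-Birula, and then use it to describe the orbit closures in a horospherical variety.

\begin{prop}[{\cite[Sections 2 and 4]{BB73}}] \label{prop. BB}
Let $\Cs$ act on a smooth projective variety $X$, let $F$ be a connected component of the fixed locus, and let $y\in F$.

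$(i)$ $F$ is smooth, and $\TT_{y}F$ is the subspace of weight zero in $\TT_{y}X$.

$(ii)$ The set $X_{F}^{+}=\{p\in X\mid f_{p}(0)\in F\}$ is locally closed, and $p\mapsto f_{p}(0)$ is a locally trivial fibration $X_{F}^{+}\rightarrow F$. Its fiber over $y$ is equivariantly isomorphic to the sum of the positive weight spaces of $\TT_{y}X$.

$(iii)$ The same holds with $f_{p}(\infty)$ and the negative weight spaces.
\end{prop}

Counting dimensions, we see that exactly one component $F$ has no negative tangent weights, and that $X_{F}^{+}$ is open and dense for this component. We call it the \emph{source} of the action. By $(iii)$,
\begin{equation} \label{eq. incoming orbit}
\text{every fixed point outside the source is $f_{q}(\infty)$ for some nonfixed $q$.}
\end{equation}

\begin{defi}
A normal $G$-variety is \emph{horospherical} if $R_{u}(B)$ fixes a point $x$ whose $G$-orbit is open.
\end{defi}

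The next lemma is essentially standard. The torus action in its proof is the usual one coming from $N_{G}(G_{x})/G_{x}$ (see \cite{Pas08}), written in terms of highest weight vectors as in \cite{VP72}. We need one fact from toric geometry: if $V$ is a $T$-module and $x\in\PP(V)$, then $\overline{T\cdot x}$ consists of finitely many $T$-orbits, and each of them contains $\lim_{t\to 0}\mu(t)\cdot x$ for some one-parameter subgroup $\mu$ of $T$. This is \cite[Sections 2.3 and 3.1]{Ful93} applied to the normalization of $\overline{T\cdot x}$.

\begin{lem} \label{lem. source}
Let $X$ be a smooth projective horospherical $G$-variety. Then every closed $G$-stable subvariety $Y\subseteq X$ is the source of a $\Cs$-action on $X$.
\end{lem}

\begin{proof}
Embed $X$ equivariantly in $\PP(V)$, and let $x=[u]$ be as in the definition. Since $R_{u}(B)$ has no nontrivial characters, it fixes $u$. Thus $u$ is a sum of highest weight vectors. Define a second action $*$ of $T$ on $V$ by letting $t$ act as the scalar $\chi(t)$ on the isotypic component of highest weight $\chi$. This action commutes with $G$, and $t*u=t\cdot u$. Hence
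\begin{equation} \label{eq. star}
t*(g\cdot x)=gt\cdot x\quad\text{for all } t\in T,\ g\in G.
\end{equation}
In particular, $*$ preserves $G\cdot x$ and its closure $X$.

The closed set $\overline{T\cdot x}=\overline{B\cdot x}$ is $B$-stable and $G/B$ is complete. So $G\cdot\overline{T\cdot x}$ is closed, and therefore equal to $X$. By the fact recalled above, $X$ has finitely many $G$-orbits, and $Y=\overline{G\cdot y}$ with $y=\lim_{t\to 0}\mu(t)\cdot x$ for some one-parameter subgroup $\mu$ of $T$.

Let $t\in\Cs$ act on $X$ by $p\mapsto\mu(t)*p$, and let $F$ be the source. As this action commutes with $G$, the open set $X_{F}^{+}$ is $G$-stable, so it contains $G\cdot x$. By (\ref{eq. star}), the surjective morphism $X_{F}^{+}\rightarrow F$ maps the dense subset $G\cdot x$ onto $G\cdot y$. Hence $F=\overline{G\cdot y}=Y$.
\end{proof}

\subsection{\normalsize Reduction to an extension problem}

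We now apply Lemma \ref{lem. source} to a closed orbit of the automorphism group. After the next proposition, the horospherical structure will play no further role.

\begin{prop} \label{prop. reduction}
Let $X$ be a smooth projective horospherical variety which is not a rational homogeneous space. Then there are a $\Cs$-action on $X$ whose source is a point $o$, and a vector $v$ of the largest weight in $\TT_{o}X$, such that no global vector field on $X$ takes the value $v$ at $o$.
\end{prop}

\begin{proof}
Being dominated by $G$, the variety $X$ is unirational, so $H^{1}(X,\OO_{X})=0$. Hence $A=\Aut^{0}(X)$ preserves the isomorphism class of a very ample line bundle, and is a linear algebraic group. Let $Y$ be a closed $A$-orbit. The Lie algebra of $A$ is $H^{0}(X,\TT_{X})$ (see \cite{MO67}), so every global vector field is tangent to $Y$. Moreover, $Y$ is the quotient of $A$ by a parabolic subgroup. It is thus a rational homogeneous space, and $Y\neq X$.

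Since $Y$ is $G$-stable, Lemma \ref{lem. source} shows that it is the source of a one-parameter subgroup $\mu$ of $A$. Take a maximal torus $S$ of $A$ containing the image of $\mu$, and a point $o\in Y$ fixed by a Borel subgroup containing $S$. The weights of $S$ on $\TT_{o}Y$ are negative roots of the quotient of $A$ by its radical. So some one-parameter subgroup $\nu$ of $S$ has only positive weights on $\TT_{o}Y$.

Let $t\in\Cs$ act on $X$ through $\mu(t)^{k}\nu(t)$. The weights of $\mu$ are zero on $\TT_{o}Y$ and positive on the nonzero space $\TT_{o}X/\TT_{o}Y$. Thus the weights of the new action on $\TT_{o}Y$ are positive and independent of $k$, while those on $\TT_{o}X/\TT_{o}Y$ tend to $+\infty$ with $k$. For $k$ large, all weights of $\TT_{o}X$ are positive, so that $\{o\}$ is the source, and the largest of them does not occur in $\TT_{o}Y$. A nonzero vector $v$ of this weight is not tangent to $Y$, and so it is not the value of a global vector field.
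\end{proof}

\section{\normalsize Weights of nef tangent bundles} \label{section weights}

This section compares the weights at the two ends of an orbit. For line bundles, the following lemma amounts to the well-known formula for the degree as a difference of weights (compare \cite[Section 2.4]{OS24}).

\begin{lem} \label{lem. P1}
Let $E$ be a $\Cs$-equivariant vector bundle on $\PP^{1}$. Let $s$ be a nonzero global section of weight $b$, with vanishing orders $m\geq 0$ at $0$ and $n\geq 0$ at $\infty$. Then $b+m$ is a weight of the fiber $E_{0}$, and $b-n$ is a weight of the fiber $E_{\infty}$.
\end{lem}

\begin{proof}
The rational section $z^{j}s$ has weight $b-j$. Evaluate $z^{-m}s$ at $0$ and $z^{n}s$ at $\infty$.
\end{proof}

Let $\Cs$ act on a smooth projective variety $X$, and fix an equivariant embedding $X\subseteq\PP(V)$. Write a point of $X$ as $p=[\sum u_{i}]$ with $u_{i}$ of weight $i$, and set
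\[
h(p)=\min\{i\mid u_{i}\neq 0\}.
\]
The function $h$ takes finitely many values, and the sets $\{h\leq c\}$ are open. The points $f_{p}(0)$ and $f_{p}(\infty)$ are represented by the nonzero $u_{i}$ of smallest and of largest index respectively. Hence
\begin{equation} \label{eq. height}
h(f_{p}(0))=h(p)\ \text{ for all $p$},\qquad h(p)<h(f_{p}(\infty))\ \text{ for nonfixed $p$}.
\end{equation}

\begin{prop} \label{prop. bound}
Let $\Cs$ act nontrivially on a smooth projective variety $X$ with nef tangent bundle. Assume that the source is a point $o$, and let $w$ be the largest weight of $\TT_{o}X$. Then for every fixed point $y$, all weights of $\TT_{y}X$ are at most $w$.
\end{prop}

\begin{proof}
Otherwise, among the fixed points $y$ such that $\TT_{y}X$ has a weight $b>w$, choose one with $h(y)$ minimal. Since $y\neq o$, we have $y=f_{q}(\infty)$ for a nonfixed point $q$ by (\ref{eq. incoming orbit}). The nef bundle $f_{q}^{*}\TT_{X}$ on $\PP^{1}$ is a sum of line bundles of nonnegative degrees. So evaluation at $\infty$ is a surjection of $\Cs$-modules
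\[
H^{0}(\PP^{1},f_{q}^{*}\TT_{X})\rightarrow\TT_{y}X,
\]
and $f_{q}^{*}\TT_{X}$ has a nonzero section of weight $b$. By Lemma \ref{lem. P1}, the tangent space of $X$ at the fixed point $f_{q}(0)$ has a weight $\geq b>w$. But $h(f_{q}(0))<h(y)$ by (\ref{eq. height}), contrary to the choice of $y$.
\end{proof}

\section{\normalsize Vector fields of the largest weight} \label{section vector fields}

It remains to solve the extension problem raised by Proposition \ref{prop. reduction}.

\begin{prop} \label{prop. extension}
Under the assumptions of Proposition \ref{prop. bound}, every vector $v\in\TT_{o}X$ of weight $w$ is the value at $o$ of a global vector field on $X$.
\end{prop}

\begin{proof}
By Proposition \ref{prop. BB}$(ii)$, the open set $U=X_{\{o\}}^{+}$ is equivariantly isomorphic to a $\Cs$-module, with $o$ as the origin. Let $\xi$ be the constant vector field on $U$ with $\xi(o)=v$. It has weight $w$.

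Let $D$ be the divisor of poles of $\xi$, that is, the smallest effective divisor such that $\xi$ extends to a global section $s$ of $\TT_{X}\otimes\OO_{X}(D)$. By minimality, $s$ does not vanish identically on any component of $D$. These components are irreducible components of $X\setminus U$, so they are $\Cs$-stable. Hence $\OO_{X}(D)$ is naturally an equivariant line bundle, its canonical section $1_{D}$ has weight $0$, and $s$ has weight $w$.

We must show that $D=0$. Suppose not, and let $c$ be the minimum of $h$ on $\Supp D$. It is attained on a nonempty open subset of $\Supp D$, hence at a point $p$ with $s(p)\neq 0$. The fixed point $y=f_{p}(0)$ lies in $\Supp D$, and $h(y)=c$ by (\ref{eq. height}). Let $d$ be the weight of the fiber of $\OO_{X}(D)$ at $y$. We estimate $d$ in two ways.

First, $f_{p}^{*}s$ is a nonzero section of weight $w$. By Lemma \ref{lem. P1}, the fiber of $\TT_{X}\otimes\OO_{X}(D)$ at $y$ has a weight $\geq w$. By Proposition \ref{prop. bound}, all its weights are $\leq w+d$. Thus $d\geq 0$.

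Second, $y\neq o$ because $y\notin U$. So $y=f_{q}(\infty)$ for a nonfixed point $q$ by (\ref{eq. incoming orbit}). By (\ref{eq. height}) we have $h(q)<c$, and therefore $q\notin\Supp D$. Hence $f_{q}^{*}1_{D}$ is a nonzero section of weight $0$ which vanishes at $\infty$, and Lemma \ref{lem. P1} gives $d<0$.

This contradiction shows that $D=0$, so $\xi$ is regular on $X$.
\end{proof}

The theorem now follows by putting the two halves together.

\begin{proof}[Proof of Theorem \ref{thm. main}]
Suppose that $X$ is not a rational homogeneous space. Proposition \ref{prop. reduction} provides a $\Cs$-action whose source is a point $o$, and a vector of the largest weight in $\TT_{o}X$ which is not the value of a global vector field. Since $\TT_{X}$ is nef, Proposition \ref{prop. extension} says that there is no such vector.
\end{proof}

\begin{rmk}
Nefness was used only in Proposition \ref{prop. bound}, and only on the rational curves $f_{q}$. So the proof applies without change if one merely assumes that every rational curve on $X$ is free.
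\end{rmk}

\end{document}
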